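\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ah}{\widehat A}
\newcommand{\kk}{\mathfrak k}

\title{Higher genera of proper actions and the compact slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a unimodular Lie group with finitely many components, acting properly and cocompactly on a manifold $M$. We give a short proof of the theorem of Piazza and Posthuma that the higher signatures of $M$ are $G$-homotopy invariants and that, for $M$ spin, the higher $\Ah$-genera obstruct invariant metrics of positive scalar curvature. For connected $G$ we show that these numbers are the signature and the $\Ah$-genus of a compact slice, multiplied by constants independent of $M$. The proof rests on Chern--Weil theory and classical theorems about closed manifolds. It needs neither the rapid decay property nor a curvature assumption on $G/K$.
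\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, without operator algebras, the theorem of Piazza and Posthuma \cite{PP} on the higher genera of proper actions. We work under the following assumptions:
\begin{itemize}
\item $G$ is a unimodular Lie group with finitely many connected components, $K$ is a maximal compact subgroup, and $X=G/K$.
\item $M$ is an oriented manifold without boundary, with a smooth, proper, cocompact action of $G$ that preserves the orientation.
\end{itemize}
Choose a smooth equivariant map $\psi\colon M\to X$, an invariant metric on $M$, and a cut-off function, that is, a function $\chi\in C_c^\infty(M)$ with $\int_G\chi(g^{-1}x)\,dg=1$ for every $x\in M$. A closed invariant form $\alpha$ on $X$ determines a \emph{higher signature} and a \emph{higher $\Ah$-genus}:
\[
\sigma(M,\alpha)=\int_M\chi\,L(TM)\wedge\psi^*\alpha,\qquad
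\Ah(M,\alpha)=\int_M\chi\,\Ah(TM)\wedge\psi^*\alpha .
\]
They depend only on the class of $\alpha$ in $H^\bullet_{\rm inv}(X)$, the cohomology of invariant forms. Invariance of the orientation, which is tacit in \cite{PP}, is needed to make them independent of $\chi$.

\begin{theorem}\label{main}
Let $G$ and $M$ be as above, and let $\alpha\in H^\bullet_{\rm inv}(G/K)$.
\begin{itemize}
\item[$(i)$] If $M'$ is another such manifold and there is an orientation preserving $G$-homotopy equivalence $M'\to M$, then $\sigma(M',\alpha)=\sigma(M,\alpha)$.
\item[$(ii)$] If $M$ is spin and carries a $G$-invariant metric of positive scalar curvature, then $\Ah(M,\alpha)=0$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{PP} this is proved when $G$ has the rapid decay property (RD) and $G/K$ has non-positive sectional curvature. Groups with (RD) are unimodular \cite{JS}, so Theorem \ref{main} contains that result.

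It is enough to treat connected groups (see \S\ref{integration}). For these, the higher genera can be computed from the closed manifold $S=\psi^{-1}(eK)$. We write $\sign(S)$ for its signature and $\Ah[S]$ for its $\Ah$-genus.

\begin{theorem}\label{product}
If $G$ is connected, then
\[
\sigma(M,\alpha)=\sign(S)\,\sigma(X,\alpha).
\]
If in addition $M$ is spin, then
\[
\Ah(M,\alpha)=\Ah[S]\,\Ah(X,\alpha).
\]
\end{theorem}

The argument has four steps:
\begin{enumerate}
\item the map $\psi$ is a bundle with fibre $S$ and compact structure group $K$, so integration along the fibre turns a characteristic form of $M$ into a power series in the curvature of $G\to X$;
\item for $L$, and for $\Ah$ in the spin case, this series is constant, which proves Theorem \ref{product};
\item the integer $\sign(S)$ can be read off from the cup product on $M$, which proves $(i)$;
\item if $K$ acts non-trivially on $S$ then $\Ah[S]=0$ by the Atiyah--Hirzebruch theorem; otherwise $S=M/G$, and a Lichnerowicz argument on $S$ proves $(ii)$.
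\end{enumerate}

The proof in \cite{PP} follows Connes and Moscovici \cite{CM}. It represents $\alpha$ by a group cocycle of polynomial growth, extends the associated cyclic cocycle to a holomorphically closed subalgebra of $C^*_r(G)$, and applies the index theorem of Pflaum, Posthuma and Tang \cite{PPT}. It concludes with two theorems on index classes in $K_*(C^*_r(G))$, due to Fukumoto \cite{Fu} and to Guo, Mathai and Wang \cite{GMW}. None of this is used here. On the other hand, we do not recover the $C^*$-index formula that \cite{PP} obtains for general Dirac-type operators.

The work closest to ours is that of Hochs and Mathai \cite{HM}, who combined the slice with the Atiyah--Hirzebruch theorem to compute the index class of the spin Dirac operator. The dichotomy in step (4) is theirs. So is the case $\alpha=1$ of the second formula in Theorem \ref{product}, which they derive through $K_0(C^*_r(G))$. Steps (1) and (2) are classical facts about compact transformation groups \cite{BGV,BH,AH}. Step (4) uses a theorem of B\'erard-Bergery \cite{BB} and the weighted Lichnerowicz argument of Perelman \cite{Pe}; see Lott \cite{Lo} for weighted scalar curvature on the base of a submersion, and \cite{Liu,Zh} for related vanishing theorems for proper actions. Our contribution is the observation that these ingredients suffice. We include proofs of the facts in steps (1) and (2) and of B\'erard-Bergery's inequality.

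\section{Preliminaries: slices and invariant integration}

\subsection{The global slice}\label{slice}
We use the Cartan--Iwasawa--Malcev theorem \cite[Ch.~XV]{Ho}: $X$ is diffeomorphic to a Euclidean space, $K$ meets every component of $G$, and every compact subgroup of $G$ is conjugate to a subgroup of $K$. In particular $K$ is connected if $G$ is. Conversely, a compact subgroup $C\subset K$ with $G/C$ contractible equals $K$, because $G/C$ is homotopy equivalent to the closed manifold $K/C$.

A continuous equivariant map $f\colon Y\to Z$ from a cocompact $G$-manifold to a proper one is a proper map. Indeed, write $Y=GY_0$ with $Y_0$ compact. For compact $Z_0\subset Z$, the set $f^{-1}(Z_0)$ lies in the compact set $\{g: gf(Y_0)\cap Z_0\neq\emptyset\}\cdot Y_0$.

A smooth equivariant map $\psi\colon M\to X$ exists, and any two continuous equivariant maps $M\to X$ are $G$-homotopic \cite{Ab,BCH}. Since $\psi$ is a proper equivariant submersion, $S=\psi^{-1}(eK)$ is a closed $K$-manifold and
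\[
G\times_KS\longrightarrow M,\qquad [g,s]\mapsto gs,
\]
is a diffeomorphism. We orient $X$, and we orient bundles by putting the base before the fibre; this orients $S$. The normal bundle of $S$ is trivial, so $S$ is spin whenever $M$ is.

\subsection{Integration of invariant forms}\label{integration}

\begin{lemma}\label{stokes}
Let $\omega$ be an invariant form of top degree on $M$. Then $\int_M\chi\,\omega$ does not depend on the cut-off function $\chi$, and it vanishes if $\omega=d\eta$ with $\eta$ invariant.
\end{lemma}

\begin{proof}
For a compactly supported form $\beta$ put $\bar\beta=\int_Gg^*\beta\,dg$. If $\eta$ is invariant, inserting $1=\int_G\chi(g^{-1}x)\,dg$ and changing variables gives
\[
\int_M\beta\wedge\eta=\int_M\chi\,\bar\beta\wedge\eta .
\]
By unimodularity $\bar\beta=1$ when $\beta$ is a cut-off function, which proves the first claim. Also $\overline{d\chi}=d\bar\chi=0$, so $\int_M\chi\,d\eta=-\int_Md\chi\wedge\eta=0$.
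\end{proof}

The transgression form between two invariant connections is invariant. Hence the higher genera may be computed with any cut-off function and any invariant connection on $TM$.

The identity component $G_e$ is unimodular and acts properly and cocompactly on $M$, and $X=G_e/(K\cap G_e)$. Dividing a cut-off function for $G_e$ by $[G:G_e]$ gives one for $G$. So the higher genera for $G$ are those for $G_e$ divided by $[G:G_e]$, and Theorem \ref{main} for $G_e$ implies it for $G$. \emph{From now on $G$, and therefore $K$, is connected.}

\subsection{Classical results on closed manifolds}
The letter $c$ stands for $L$ or $\Ah$, viewed as an invariant power series in the curvature; both are multiplicative under direct sums. For a closed oriented manifold $E$ put $c[E]=\int_Ec(TE)$, and put $\sign(E)=0$ unless $4$ divides $\dim E$. We denote scalar curvature by $\kappa$. We shall quote four theorems.
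\begin{itemize}
\item[(A)] (Hirzebruch \cite{Hi}) $L[E]=\sign(E)$.
\item[(B)] (Chern--Hirzebruch--Serre \cite{CHS}) If $F\to E\to B$ is a bundle of closed connected oriented manifolds with $B$ simply connected, then $\sign(E)=\sign(B)\sign(F)$.
\item[(C)] (Atiyah--Hirzebruch \cite{AH}) If a closed connected spin manifold $E$ admits a non-trivial smooth circle action, then $\Ah[E]=0$.
\item[(D)] (Lichnerowicz, Atiyah--Singer; see \cite{LM}) On a closed Riemannian spin manifold $E$, a harmonic spinor $\phi$ satisfies $\int_E(4|\nabla\phi|^2+\kappa|\phi|^2)=0$. If every harmonic spinor is zero, then $\Ah[E]=0$.
\end{itemize}

\section{Fibre integration and rigidity}

\subsection{Characteristic forms of an associated bundle}
Give $S$ a $K$-invariant metric, with Levi-Civita connection $\nabla$ and curvature $R$. For $\xi\in\kk$ let $\xi_S$ be the vector field with flow $\exp(-t\xi)$; the map $\xi\mapsto\xi_S$ preserves brackets. The formula
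\[
\mu(\xi)Z=[\xi_S,Z]-\nabla_{\xi_S}Z=-\nabla_Z\xi_S
\]
defines an endomorphism $\mu(\xi)$ of $TS$, linear in $\xi$. Put
\[
q_c(\xi)=\int_Sc\bigl(R+\mu(\xi)\bigr).
\]
This is an $\Ad K$-invariant formal power series on $\kk$ with constant term $c[S]$. The next lemma is standard; compare \cite[\S7.6]{BGV}.

\begin{lemma}\label{fibre}
Let $P\to B$ be a principal $K$-bundle over an oriented manifold, with a connection of curvature $\Omega$, and let $\pi\colon E=P\times_KS\to B$. Fix a connection on $TB$. These data canonically determine a connection on $TE$ such that, for every compactly supported form $\beta$ on $B$,
\[
\int_Ec(TE)\wedge\pi^*\beta=\int_Bc(TB)\wedge q_c(\Omega)\wedge\beta .
\]
\end{lemma}

\begin{proof}
The connection on $P$ splits $TE$ as $\pi^*TB\oplus V$, with $V=P\times_KTS$. Define a connection on $V$ by $\nabla^V_YZ=\nabla_YZ$ when $Y$ is vertical, and by $\nabla^V_hZ=[h,Z]$ when $h$ is the horizontal lift of a vector field on $B$. We compute its curvature $R^V$.

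On two vertical vectors $R^V$ equals $R$. On a horizontal and a vertical vector it vanishes, since the flow of $h$ maps fibres isometrically to fibres. In a local trivialization, the horizontal lifts of coordinate vector fields satisfy $[h_i,h_j]=(\Omega_{ij})_S$, so the Jacobi identity gives
\[
R^V(h_i,h_j)Z=[[h_i,h_j],Z]-\nabla_{[h_i,h_j]}Z=\mu(\Omega_{ij})Z .
\]
Thus $R^V=R+\mu(\Omega)$, and the integral of $c(V)$ along the fibre is $q_c(\Omega)$. For the direct sum connection we have $c(TE)=\pi^*c(TB)\wedge c(V)$, and the formula follows.
\end{proof}

\subsection{Rigidity}
The following statement goes back to \cite{BH,AH}. We deduce it from (A)--(C) by applying Lemma \ref{fibre} over products of $2$-spheres.

\begin{proposition}\label{rigid}
The series $q_L$ is the constant $\sign(S)$. If $S$ is spin, then $q_{\Ah}$ is the constant $\Ah[S]$, and this constant is zero if $S$ is connected and $K$ acts non-trivially.
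\end{proposition}

\begin{proof}
The group $K$ preserves each component of $S$, so by additivity we may assume $S$ connected. Let $q_c^{(j)}$ be the homogeneous part of $q_c$ of degree $j\geq0$, and let $\Lambda=\{\xi\in\kk:\exp\xi=e\}$. Every element of $\kk$ is tangent to a torus, so the lines through elements of $\Lambda$ are dense in $\kk$.

For $\xi\in\Lambda$, let $\TT=\RR/\ZZ$ act on $S$ through $t\mapsto\exp t\xi$. Let $P_0$ be the principal $\TT$-bundle over $B=(S^2)^j$ whose Euler class is the sum of the orientation classes of the factors, and put $E=P_0\times_\TT S$. If $\omega$ is the curvature of a connection on $P_0$, then $\int_B\omega^j=\pm j!$, and the induced $K$-bundle has curvature $\omega\xi$. Since $TB$ is stably trivial, Lemma \ref{fibre} gives
\begin{equation}\label{test}
c[E]=\pm j!\;q_c^{(j)}(\xi).
\end{equation}

Take $c=L$. For $j\geq1$ the manifold $B$ is simply connected and bounds, so $L[E]=\sign(B)\sign(S)=0$ by (A) and (B). By \eqref{test} and density, $q_L^{(j)}=0$. Hence $q_L=L[S]=\sign(S)$.

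Take $c=\Ah$, with $S$ spin. If $K$ acts trivially, then $\mu=0$ and $q_{\Ah}=\Ah[S]$. Otherwise the $\xi$ with $\xi_S=0$ form a proper subspace of $\kk$, so the lines through elements $\xi\in2\Lambda$ with $\xi_S\neq0$ are still dense. For such a $\xi$ the action of $\TT$ lifts to the spin structure of $S$, because it is the double of a circle action. Hence $V=P_0\times_\TT TS$ is spin, and so is $E$. As $\TT$ is abelian, it acts on $E$ by $t[p,s]=[p,ts]$, and this action is non-trivial. By (C) we get $\Ah[E]=0$. So $q_{\Ah}^{(j)}=0$ for all $j\geq0$.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{product}]
An $\Ad K$-invariant complement to $\kk$ in $\mathfrak g$ defines a $G$-invariant connection on the principal bundle $G\to X$; let $\Omega$ be its curvature. Apply Lemma \ref{fibre} to this bundle and an invariant connection on $TX$. Then $E=M$, $\pi=\psi$, and the resulting connection on $TM$ is invariant. If $\chi_X$ is a cut-off function on $X$, then $\psi^*\chi_X$ is one on $M$. Taking $\beta=\chi_X\alpha$ we obtain
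\[
\int_M(\psi^*\chi_X)\,c(TM)\wedge\psi^*\alpha=\int_X\chi_X\,c(TX)\wedge q_c(\Omega)\wedge\alpha .
\]
By Proposition \ref{rigid}, $q_L(\Omega)=\sign(S)$, and $q_{\Ah}(\Omega)=\Ah[S]$ when $M$ is spin.
\end{proof}

\begin{remark}
If $\alpha$ is an invariant volume form on $X$, then $\sigma(X,\alpha)=\Ah(X,\alpha)\neq0$. So the higher signatures of $M$ carry exactly the information of the integer $\sign(S)$, and likewise for the higher $\Ah$-genera and $\Ah[S]$ in the spin case.
\end{remark}

\section{Scalar curvature and orbits}

\subsection{O'Neill's formula}
Let $Y$ be a Riemannian manifold and $p\colon Y\to B$ a surjective submersion whose fibres are the orbits of a group of isometries. Then $B$ has a unique metric making $p$ a Riemannian submersion. The function $\kappa_Y$, the scalar curvature $\kappa_F$ of the fibres, and their mean curvature vector $\nu$ (the trace of the second fundamental form) are invariant, so they descend to $B$. O'Neill's formula \cite[9.37]{Be} reads
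\[
\kappa_Y=\kappa_B+\kappa_F-|A|^2-|T|^2-|\nu|^2+2\dv\nu ,
\]
where $A$ and $T$ are O'Neill's tensors and the divergence is taken on $B$. Consequently,
\begin{equation}\label{oneill}
\kappa_F\leq0\quad\Longrightarrow\quad \kappa_Y\leq\kappa_B+2\dv\nu-|\nu|^2 .
\end{equation}

\subsection{Invariant metrics on $G/K$}
The next lemma is part of \cite[Th\'eor\`eme 2]{BB}. It does not assume unimodularity.

\begin{lemma}[B\'erard-Bergery]\label{bb}
Let $G$ be a connected Lie group and $K$ a compact subgroup with $X=G/K$ contractible. Then every invariant metric on $X$ has $\kappa_X\leq0$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim G$, the case $\dim G=0$ being trivial. There is a surjective homomorphism $\rho\colon G\to\bar G$, where $\bar G$ is a circle if $G$ is solvable, and a simple Lie group with trivial centre otherwise. Choose a maximal compact subgroup $\bar K\supset\rho(K)$ of $\bar G$. Let $\bar G=Q\bar K$ be an Iwasawa decomposition, with $Q$ the solvable factor; $Q$ is trivial if $\bar G$ is compact.

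We claim that $B=\bar K/\rho(K)$ is a point or a circle. This is clear if $\bar G$ is a circle. If $\bar G$ is simple, the centre of $\bar K$ has dimension at most one \cite{He}, so it suffices to show that $\rho(K)\supset[\bar K,\bar K]$. By Levi's theorem the compact semisimple algebra $[\bar\kk,\bar\kk]$ lifts to a subalgebra of $\mathfrak g$. By Weyl's theorem the lift generates a compact subgroup of $G$, and a conjugate of it lies in $K$, which is maximal compact by \S\ref{slice}. So $\rho(K)$ contains a conjugate of $[\bar K,\bar K]$. Being a connected semisimple subgroup of $\bar K$, this conjugate lies in $[\bar K,\bar K]$, and by dimension it equals it. This proves the claim.

The fibres of the submersion
\[
p\colon X\longrightarrow Q\backslash\bar G/\rho(K)=B
\]
are the orbits of the closed subgroup $H=\rho^{-1}(Q)$, and $\dim H<\dim G$. Since $p$ is a Riemannian submersion and $X$ is complete, $p$ is a fibre bundle \cite[9.42]{Be}. Its homotopy sequence shows that the components of the fibres are contractible. They are orbits of the identity component of $H$, with compact stabilizers, so $\kappa_F\leq0$ by induction. If $B$ is a point we are done. If $B$ is a circle, then $\kappa_B=0$, and integrating \eqref{oneill} over $B$ shows that the constant $\kappa_X$ is at most $0$.
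\end{proof}

\section{Geometric applications}

\subsection{Homotopy invariance of the higher signatures}
In view of Theorem \ref{product}, part $(i)$ of Theorem \ref{main} follows from the next proposition.

\begin{proposition}
Let $f\colon M'\to M$ be an orientation preserving $G$-homotopy equivalence, and let $S'$, $S$ be the slices defined by $\psi'\colon M'\to X$ and $\psi\colon M\to X$. Then $\sign(S')=\sign(S)$.
\end{proposition}

\begin{proof}
By \S\ref{slice}, equivariant maps and homotopies defined on $M$ or $M'$ are proper. So $f$ is a proper homotopy equivalence, and $\psi f$ is properly homotopic to $\psi'$. In particular $\dim S'=\dim S$, and we may assume that this dimension is $4k$.

Let $u\in H^{\dim X}_c(X;\RR)$ be the orientation class. As $X$ is contractible, $\psi$ is a trivial bundle. Hence restriction to $S$ is an isomorphism from $H^{2k}(M;\RR)$ to $H^{2k}(S;\RR)$, and it identifies the intersection form of $S$ with
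\[
(a,b)\longmapsto\langle\psi^*u\cup a\cup b,[M]\rangle .
\]
The same holds for $M'$. We have $f^*\psi^*u=\psi'^*u$ in compactly supported cohomology, and $f_*[M']=[M]$ in locally finite homology. So the isomorphism $f^*$ is an isometry between the two forms.
\end{proof}

\subsection{Higher $\Ah$-genera and positive scalar curvature}
In the same way, part $(ii)$ of Theorem \ref{main} follows from Theorem \ref{product} and our last proposition.

\begin{proposition}
If $M$ is spin and has a $G$-invariant metric with $\kappa_M>0$, then $\Ah[S]=0$.
\end{proposition}

\begin{proof}
Treating the components of $M$ separately, we may assume $S$ connected. If $K$ acts non-trivially on $S$, then $\Ah[S]=0$ by Proposition \ref{rigid}.

If $K$ acts trivially, then $M=X\times S$ as a $G$-manifold, although the metric need not be a product. The fibres of the projection $M\to S$ are the $G$-orbits. Each is a copy of $G/K$ with an invariant metric, so $\kappa_F\leq0$ by Lemma \ref{bb}. Thus \eqref{oneill} holds for the quotient metric on $S$.

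Let $\phi$ be a harmonic spinor on $S$ for this metric. By the divergence theorem,
\[
\int_S(\dv\nu)|\phi|^2=-2\int_S\operatorname{Re}\langle\nabla_\nu\phi,\phi\rangle .
\]
Together with (D) and \eqref{oneill}, this gives
\begin{align*}
0=\int_S\bigl(4|\nabla\phi|^2+\kappa_S|\phi|^2\bigr)
&\geq\int_S\Bigl(4|\nabla\phi|^2+\bigl(\kappa_M-2\dv\nu+|\nu|^2\bigr)|\phi|^2\Bigr)\\
&=\int_S\Bigl(\bigl|2\nabla\phi+\nu^\flat\otimes\phi\bigr|^2+\kappa_M|\phi|^2\Bigr).
\end{align*}
Since $\kappa_M>0$, we conclude that $\phi=0$. Hence $\Ah[S]=0$ by (D).
\end{proof}

\end{document}
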